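\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\setenumerate{label=(\alph*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\Prob}{\operatorname{\mathbb{P}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Po}{\operatorname{Poisson}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\eps}{\varepsilon}

\title{Optimal limit theorems for peaks of a random permutation\\ in a fixed conjugacy class of $S_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fulman, Kim and Lee proved a central limit theorem for the number of peaks in a conjugacy class of $S_n$. We show that, if the elements of the class move $m$ points, then the Kolmogorov distance to the normal law has exact order $\min\{1,\sqrt n/m\}$. Thus asymptotic normality holds precisely when $m/\sqrt n\to\infty$, and a Poisson law appears at the threshold. We also find the probability of exactly $k$ peaks up to a factor $1+O(1/m)$, uniformly in the class and in $k$. The method is to expand the generating function of the class in real-rooted polynomials that depend only on $n$ and $m$.
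\end{abstract}

\section{Introduction}

A position $1<i<n$ is a peak of $\pi\in S_n$ if $\pi(i)$ exceeds both $\pi(i-1)$ and $\pi(i+1)$. Write $p(\pi)$ for the number of peaks, so that for instance $p(3\underline{5}12\underline{6}4)=2$. When $\pi$ is uniform on all of $S_n$, the asymptotic normality of $p(\pi)$ can be seen in several ways:
\begin{enumerate}
\item Warren and Seneta \cite{WS} show that the peak polynomial has only real zeros, so that Harper's method \cite{Har} and the sharp estimates surveyed by Pitman \cite{Pit} apply.
\item \"Ozdemir \cite{Oz} uses martingales, and obtains Berry--Esseen bounds.
\item Fulman, Kim and Lee \cite{FKL} estimate a generating function of Stembridge \cite{Ste}.
\end{enumerate}

Less is known when $\pi$ is confined to a conjugacy class. Following work on descents by Fulman \cite{Ful} and by Kim and Lee \cite{KL}, it was proved in \cite{FKL} that if the density $\alpha$ of fixed points tends to $\alpha_\infty$, then $\bigl(p(\pi)-\frac{1-\alpha^3}{3}n\bigr)/\sqrt n$ converges to a centered normal law with variance $v(\alpha_\infty)$, where
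\[
v(\alpha)=\tfrac{2}{45}+\tfrac19\alpha^3-\tfrac35\alpha^5+\tfrac49\alpha^6 .
\]
F\'eray and Kammoun \cite{FK}, building on \cite{HR,Kam}, extended asymptotic normality to all vincular pattern counts. Neither \cite{FKL} nor \cite{FK} bounds the distance to the normal law, and for peaks both limits collapse to a point when $\alpha\to1$. Dubach \cite{Dub} obtained rates of convergence for classical patterns, by a method which does not cover peaks. On the enumerative side, Gessel and Zhuang \cite{GZ} give exact formulas for peaks, descents and cycle type. Stanley \cite{Sta} counts alternating permutations by cycle type, and Elizalde and Troyka \cite{ET} count $n$-cycles asymptotically by descent set. We know of no earlier Berry--Esseen bound or local limit theorem for peaks in a general conjugacy class.

As in \cite{FKL}, the starting point is a formula of Diaconis, Fulman and Holmes. Let $\cC_\lambda\subseteq S_n$ be the class of cycle type $\lambda=1^{n_1}2^{n_2}\cdots$. With $\mu$ the M\"obius function, put
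\[
M_r(y)=[x^r]\Bigl(\frac{1+x}{1-x}\Bigr)^{y},\qquad
f_{a,i}=\frac1{2i}\sum_{\substack{d\mid i\\ d\text{ odd}}}\mu(d)(2a)^{i/d},\qquad
P_\lambda(a)=\prod_{i\ge1}M_{n_i}(f_{a,i}).
\]
For integers $a,i\geq 1$, the number $f_{a,i}$ is a positive integer (see \cite[Section 3]{FKL}). Corollary 3.8 of \cite{DFH}, in the form given in \cite[(1.1)]{FKL}, states that
\begin{equation}\label{eq:DFH}
\sum_{\pi\in\cC_\lambda}u^{p(\pi)+1}=2w^{n+1}\sum_{a\ge1}t^aP_\lambda(a),
\qquad\text{where } u=\frac{4t}{(1+t)^2},\quad w=\frac{1-t}{1+t}.
\end{equation}
Note that $w^2=1-u$. The polynomial on the left need not be real-rooted. Our main observation is that it is always a small and explicit perturbation of one that is.

\subsection{Main results}

Throughout, $h=n_1$ is the number of fixed points, $m=n-h$ is the number of moved points, and $\alpha=h/n$. We set
\[
\nu=\frac{1-\alpha^3}{3}\,n,\qquad \sigma^2=n\,v(\alpha),\qquad \eps=\min\Bigl\{1,\frac{\sqrt n}{m}\Bigr\}.
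\]
Constants implied by $O(\cdot)$ and $\asymp$ are absolute unless indicated otherwise. The standard normal distribution function and density are $\Phi$ and $\varphi$.

To see what to expect when $\alpha$ is near $1$, observe that
\begin{equation}\label{eq:factor}
\sigma^2=\frac{m^2}{n}\cdot\frac{2+4\alpha+6\alpha^2+13\alpha^3+20\alpha^4}{45},
\qquad m-\nu=\frac{m^2}{n}\cdot\frac{2+\alpha}{3}.
\end{equation}
The variance thus has order $m^2/n$, and not $m$. Informally, an isolated moved point creates one peak, and the fluctuations come from pairs of moved points that lie close together. The main theorem confirms that $m\asymp\sqrt n$ is the critical scale.

\begin{theorem}\label{thm:main}
Let $\pi$ be uniform on any conjugacy class of $S_n$ other than the identity. Then
\begin{enumerate}
\item $\displaystyle \sup_{x\in\mathbb R}\Bigl|\Prob\Bigl(\frac{p(\pi)-\nu}{\sigma}\le x\Bigr)-\Phi(x)\Bigr|\asymp\eps$,
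\item $\displaystyle \sup_{k\in\mathbb Z}\Bigl|\sigma\Prob(p(\pi)=k)-\varphi\Bigl(\frac{k-\nu}{\sigma}\Bigr)\Bigr|=O(\eps)$,
\item $\dtv\bigl(m-p(\pi),\,\Po(m-\nu)\bigr)=O(m/n)$.
\end{enumerate}
Along a sequence of classes, some affine normalization of $p(\pi)$ converges to the standard normal law if and only if $m/\sqrt n\to\infty$. If $n\to\infty$ and $m^2/n\to\theta<\infty$, then $m-p(\pi)$ converges in distribution to $\Po(\theta)$.
\end{theorem}

In particular, the rate is exactly $n^{-1/2}$ whenever $\alpha$ stays away from $1$.

We prove this by comparison with a simpler model. Let $\cD_{N,h}$ be the set of the $N!/h!$ permutations in $S_N$ in which the letters $1,\dots,h$ appear in increasing order. Let $Y_N=Y_{N,h}$ be the number of peaks of a uniform element of $\cD_{N,h}$. We will see that $Y_N$ is distributed as a sum of independent Bernoulli variables. The cycles of length at least two enter only through the explicit positive factor
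\begin{equation}\label{eq:R}
R_\lambda(a)=\prod_{i\ge2}\frac{i^{n_i}\,n_i!}{(2a)^{in_i}}\,M_{n_i}(f_{a,i}).
\end{equation}

\begin{theorem}\label{thm:tech}
Let $\pi$ be uniform on $\cC_\lambda$, with $m\ge2$. Then
\begin{enumerate}
\item for every integer $k\ge0$,
\[
\Prob(p(\pi)=k)=R_\lambda(k+1)\,\Prob(Y_n=k)\,\bigl(1+O(1/m)\bigr);
\]
\item $\dtv\bigl(p(\pi),Y_n\bigr)=O\bigl(\min\{m/n^2,\;n^{-3/2}\}\bigr)$.
\end{enumerate}
\end{theorem}

Both error terms have optimal order (Remark \ref{rem:sharp}). Part (a) covers the whole range of $k$, from peakless permutations to alternating ones. The factor $R_\lambda(k+1)$ tends to $1$ when $k/m^{3/4}\to\infty$, and the exponent $3/4$ cannot be lowered (Remark \ref{rem:threshold}). Part (b) is preserved under mixtures, and it is all we use to prove Theorem \ref{thm:main}. So that theorem holds for every conjugation-invariant law on permutations with exactly $h$ fixed points, such as the uniform law on derangements.

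The comparison also gives the large deviations. For $s\in\mathbb R$, let $T=T_s(y)$ solve $T'=T^2+e^s-1$ with $T(0)=1$, and let $y_*=\int_1^\infty (z^2+e^s-1)^{-1}\,dz$ be its blow-up time. For $0\le\beta<1$, with $0\log0=0$, define
\[
\Lambda_\beta(s)=\inf_{0<y<y_*}\Bigl\{\beta\log\bigl(\beta\,T_s(y)\bigr)+(1-\beta)\log\frac{1-\beta}{y}\Bigr\}.
\]

\begin{corollary}\label{cor:ldp}
If $n\to\infty$ and $\alpha\to\beta<1$, then $p(\pi)/n$ satisfies a large deviation principle with speed $n$ and rate function $x\mapsto\sup_s\{sx-\Lambda_\beta(s)\}$.
\end{corollary}

\section{Peaks of a random permutation in $\cD_{N,h}$}

Fix $h\ge0$. For $N\ge\max\{h,1\}$, let $B_N(k)$ count the elements of $\cD_{N,h}$ with $k$ peaks, and let
\[
W_N(u)=\sum_k B_N(k)u^{k+1}.
\]
We write $(x)_r=x(x-1)\cdots(x-r+1)$. For integers $0\le r\le x$ we have $(x)_r\ge (x!)^{r/x}\ge(x/e)^r$.

\subsection{Computing the generating function}

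Insert the letter $N+1$ into a permutation of length $N$ with $k$ peaks. The number of peaks is unchanged at the two ends and at the $2k$ slots next to a peak. It increases by one at the other $N-1-2k$ slots. Hence
\begin{equation}\label{eq:rec}
B_{N+1}(k)=(2k+2)B_N(k)+(N+1-2k)B_N(k-1),
\end{equation}
starting from $W_N(u)=u$ at $N=\max\{h,1\}$. By induction,
\begin{equation}\label{eq:support}
B_N(k)>0\quad\Longleftrightarrow\quad 0\le k\le\min\{N-h,\ (N-1)/2\}.
\end{equation}
Recurrences of this type are classical; see \cite{WS} for $h\le1$ and \cite{HCD} for a general theory. The identity in the next lemma is an instance of Stembridge's theory of enriched $P$-partitions \cite{Ste}, and the argument for real zeros is the usual one.

\begin{lemma}\label{lem:gf}
We have
\begin{equation}\label{eq:gf}
W_N(u)=2w^{N+1}\sum_{a\ge1}t^a(2a)^{N-h}M_h(a).
\end{equation}
All zeros of $W_N$ are real and nonpositive. Consequently $Y_N$ is distributed as a sum of $N-h$ independent Bernoulli variables, some possibly identically zero.
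\end{lemma}

\begin{proof}
For $N=\max\{h,1\}$, \eqref{eq:gf} is \eqref{eq:DFH} for the identity class, since $f_{a,1}=a$ and $M_1(a)=2a$. The recurrence \eqref{eq:rec} reads
\[
W_{N+1}=2u(1-u)W_N'+(N+1)uW_N .
\]
As $t\,du/dt=uw$ and $t\,dw/dt=-u/2$, the right side equals $2w^{N+2}\,t\frac{d}{dt}\bigl(w^{-N-1}W_N\bigr)$. This gives \eqref{eq:gf} by induction. For $u<1$ the right side also equals
\[
2u(1-u)^{(N+3)/2}\frac{d}{du}\Bigl[(1-u)^{-(N+1)/2}W_N\Bigr].
\]
If $W_N$ has degree $d$ and all its zeros lie in $(-\infty,0]$, then Rolle's theorem and the factor $u$ give $W_{N+1}$ at least $d$ real zeros, counted with multiplicity. Its degree is at most $d+1$, so all its zeros are real. None is positive, because the coefficients are nonnegative. Thus $\E u^{Y_N}$ is a product of linear factors with nonnegative coefficients, and by \eqref{eq:support} there are at most $N-h$ of them.
\end{proof}

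We use three standard facts about a sum $Z$ of independent Bernoulli variables with variance $\tau^2$. The first two, for $\tau>0$, are the Berry--Esseen bound and Platonov's local bound (see \cite{Pit}). The third, for $\E Z>0$, is due to Barbour and Hall \cite{BH}.
\begin{gather}
\sup_x\Bigl|\Prob(Z\le x)-\Phi\Bigl(\frac{x-\E Z}{\tau}\Bigr)\Bigr|=O(1/\tau),\qquad
\sup_k\Bigl|\tau\Prob(Z=k)-\varphi\Bigl(\frac{k-\E Z}{\tau}\Bigr)\Bigr|=O(1/\tau),\label{eq:BE}\\
\dtv\bigl(Z,\Po(\E Z)\bigr)\le(\E Z-\tau^2)\min\{1,1/\E Z\}.\label{eq:BH}
\end{gather}
The law of $Z$ is also unimodal, by Newton's inequalities.

\subsection{Computing mean and variance}

\begin{lemma}\label{lem:moments}
For $m=n-h\ge1$,
\[
\E Y_n=\nu+O(m/n),\qquad \Var Y_n=\sigma^2+O(m/n),\qquad \max_k\Prob(Y_n=k)\asymp\eps .
\]
\end{lemma}

\begin{proof}
We may assume $n\ge4$. By \eqref{eq:rec}, we can realize $(Y_N)$ as a Markov chain which increases by one with probability $\xi_N=(N-1-2Y_N)/(N+1)$, and otherwise stays put. Then $\E[Y_{N+1}\mid Y_N]=\frac{N-1}{N+1}(Y_N+1)$. Put $x_N=(h)_3/(N)_3$. For $N\ge\max\{h,3\}$, induction gives
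\[
\E Y_N=\frac{N-2}{3}(1-x_N),\qquad \E\xi_N=\frac{1+2x_{N+1}}{3}.
\]
Since $x_n=\prod_{i=0}^2\bigl(1-\frac{m}{n-i}\bigr)=\alpha^3+O(m/n^2)$ and $1-\alpha^3=O(m/n)$, the estimate for the mean follows.

Let $V_N=\Var Y_N$ and $\psi(x)=\frac29(1+2x)(1-x)$. We have $\Var\xi_N=4V_N/(N+1)^2$, so the law of total variance gives
\[
V_{N+1}=\Bigl(\frac{N-1}{N+1}\Bigr)^2V_N+\E[\xi_N(1-\xi_N)]=\frac{N-3}{N+1}V_N+\psi(x_{N+1}).
\]
Multiplying by $(N+1)_4$ and telescoping, we get
\[
V_n=\sum_{N=\max\{h,3\}+1}^{n}\frac{(N)_4}{(n)_4}\,\psi(x_N).
\]
For $N$ in this sum and $N-1\le s\le N$, we have $(N)_4/(n)_4=(s/n)^4+O(1/n)$ and $x_N=h^3/s^3+O(1/N)$. So the summand is $(s/n)^4\psi(h^3/s^3)+O(1/n)$. There are at most $m$ terms, and $s\le3$ contributes $O(n^{-4})$ to the integral below. Therefore
\[
V_n+O(m/n)=\int_h^n\frac{s^4}{n^4}\,\psi\Bigl(\frac{h^3}{s^3}\Bigr)ds
=\frac{2n}{9}\int_\alpha^1\bigl(s^4+\alpha^3s-2\alpha^6s^{-2}\bigr)\,ds=n\,v(\alpha).
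\]

By \eqref{eq:factor}, it follows that $V_n=O(m^2/n)$ always, and that $V_n\asymp m^2/n$ when $m/\sqrt n$ exceeds a suitable constant. The upper bound on $\max_k\Prob(Y_n=k)$ follows from \eqref{eq:BE} in that case, and is trivial otherwise. For the lower bound, Chebyshev's inequality puts mass $3/4$ on at most $4\sqrt{V_n}+1$ integers.
\end{proof}

\subsection{Comparing the coefficients}

The next two lemmas control ratios of the numbers $B_N(k)$, including far out in the tails. They are needed only for Theorem \ref{thm:tech}(a).

\begin{lemma}\label{lem:diff}
If $j,k\ge0$ and $n-2j\ge\max\{h,1\}$, then
\[
\bigl|[u^{k+1}](1-u)^jW_{n-2j}(u)\bigr|\le\Bigl(\frac{45}{(k+1)^2}\Bigr)^jB_n(k).
\]
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:two}
B_{N+2}(k)\ge(2k+2)^2B_N(k),\qquad B_{N+2}(k)\ge\frac{k(k+1)}{3}B_N(k-1).
\end{equation}
The first inequality is immediate from \eqref{eq:rec}. For the second, choose a uniform $h$-subset $H$ of $\{1,\dots,N+2\}$. Form a word $X_1\cdots X_{N+2}$ with $-h,\dots,-1$ in increasing order at the positions in $H$, and independent uniform $(0,1)$ variables elsewhere. Its relative order is uniform on $\cD_{N+2,h}$. With $r=N-h$, the event $H\subseteq\{1,\dots,N\}$ has probability $(r+2)_2/(N+2)_2$. Given this event, the relative order of $X_1\cdots X_N$ is uniform on $\cD_{N,h}$.

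Set $X_0=1$. Condition further on $H$, on $X_1,\dots,X_{N-1}$, and on whether $X_{N-1}<X_N$. This determines the number of peaks of $X_1\cdots X_N$. Appending $X_{N+1}X_{N+2}$ creates at most one new peak, and there are two cases.
\begin{itemize}
\item If $X_{N-1}<X_N$, it creates one whenever $X_{N+1}>X_{N+2}$. This has probability $1/2$.
\item If $X_{N-1}>X_N$, then $X_N$ is negative or uniform on $(0,X_{N-1})$. So $X_{N+1}$ is the largest of the last three letters with probability at least $1/3$.
\end{itemize}
Hence $B_{N+2}(k)\ge\frac13(r+1)(r+2)B_N(k-1)$. If $B_N(k-1)>0$, then $k\le r+1$ by \eqref{eq:support}. This proves \eqref{eq:two}.

Now let $0\le i\le\min\{j,k\}$. Applying the first inequality $j-i$ times and then the second $i$ times gives
\[
B_n(k)\ge(2k+2)^{2(j-i)}\,\frac{(k)_i(k+1)_i}{3^i}\,B_{n-2j}(k-i)
\ge \frac{4^{j-i}(k+1)^{2j}}{(6e^2)^{i}}\,B_{n-2j}(k-i).
\]
Therefore $\sum_i\binom ji B_{n-2j}(k-i)\le(\frac14+6e^2)^j(k+1)^{-2j}B_n(k)$, and $\frac14+6e^2<45$.
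\end{proof}

When $B_N(k)>0$, we write \eqref{eq:rec} as
\begin{equation}\label{eq:q}
B_{N+1}(k)=(2k+2)B_N(k)\bigl(1+q_N(k)\bigr),\qquad q_N(k)=\frac{(N+1-2k)B_N(k-1)}{(2k+2)B_N(k)} .
\end{equation}

\begin{lemma}\label{lem:tail}
If $K\ge1$ is an integer and $N-h\ge6K$, then $q_N(k)\le5e^{-(N-h)/(4K)}$ for $0\le k\le K$.
\end{lemma}

\begin{proof}
Consider $N\ge h+4K$, so that $B_N(k)>0$ for $0\le k\le K$. We have $q_N(0)=0$. For $1\le k\le K$, \eqref{eq:q} gives
\begin{equation}\label{eq:qrec}
q_{N+1}(k)=\kappa\,\frac{q_N(k)}{1+q_N(k)}\bigl(1+q_N(k-1)\bigr),
\end{equation}
where
\[
\kappa=\frac{N+2-2k}{N+1-2k}\cdot\frac{k}{k+1}\le\frac{2K+1}{2K+2}\le e^{-1/(4K)} .
\]
Put $s=N-h-4K+1$. We claim that $q_N(k)/(1+q_N(k))\le k/s$ for $0\le k\le K$. This is trivial if $k=0$ or $k\ge s$, and in particular for $s=1$. If it holds for $s$, then for $1\le k\le \min\{s,K\}$ we get from \eqref{eq:qrec}
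\[
q_{N+1}(k)\le\frac ks\cdot\frac{s}{s-k+1}=\frac{k}{s+1-k},
\]
which is the claim for $s+1$.

Let $Q_N=\max_{0\le k\le K}q_N(k)$. Taking $s=2K$ shows that $Q_{h+6K-1}\le1$. Since $x/(1+x)$ is increasing, \eqref{eq:qrec} also gives $Q_{N+1}\le e^{-1/(4K)}Q_N$. The lemma follows, as $e^{3/2}<5$.
\end{proof}

\section{Peaks of a random permutation in a fixed conjugacy class}

From now on $\pi$ is uniform on $\cC_\lambda$ and $m\ge2$. Following \cite{FKL}, we separate $f_{a,i}$ from its leading term:
\[
f_{a,i}=\frac{(2a)^i}{2i}\,g_i\bigl((2a)^{-2}\bigr),\qquad
g_i(x)=\sum_{\substack{d\mid i\\ d\text{ odd}}}\mu(d)\,x^{(i-i/d)/2}.
\]
The exponents in $g_i$ are distinct integers in $[0,i/2)$. We begin with some elementary properties of $f_{a,i}$ and $M_r$.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item For integers $a\ge2$ and $i\ge1$, we have $f_{a,i}\ge\bigl(\frac{a}{a-1}\bigr)^if_{a-1,i}$ and $f_{a-1,i}\ge(a-1)^i$.
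\item For $r\ge1$, we have $r!\,M_r(y)=(2y)^rb_r\bigl((2y)^{-2}\bigr)$, where $b_r(s)=\sum_{0\le l<r/2}b_{r,l}s^l$ has nonnegative coefficients. Moreover $b_{r,0}=1$, $b_{r,1}=(r)_3/3$, and $b_r(s)\le e^{r^3s/3}$ for $s\ge0$.
\item For $r\ge0$ and $y\ge1$, we have $M_r(y)\le(2y)^r$ and $M_r(y+1)\ge(1+r/y)M_r(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $f_{1,i}\ge1$, it is enough to show that $G(z)=g_i(z^{-2})$ is nondecreasing for $z\ge2$. If $i$ is a power of $2$, then $G=1$. Otherwise let $\ell$ be the least odd prime factor of $i$. In the sum
\[
z^{i+1}G'(z)=-\sum_{d\mid i,\ d\text{ odd}}\mu(d)(i-i/d)z^{i/d},
\]
the term $d=\ell$ is at least $\frac23iz^{i/\ell}$. A negative term requires $d\ge5\ell$. If there are any, then $i\ge5\ell$, and their total size is at most $2iz^{i/(5\ell)}\le\frac18iz^{i/\ell}$.

(b) The function $F_y(x)=\bigl(\frac{1+x}{1-x}\bigr)^y$ satisfies $(1-x^2)F_y'=2yF_y$. Hence
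\begin{equation}\label{eq:Mrec}
(r+1)M_{r+1}=2yM_r+(r-1)M_{r-1}\qquad(r\ge1),
\end{equation}
that is, $b_{r+1}=b_r+r(r-1)s\,b_{r-1}$ with $b_0=b_1=1$. The statements about the coefficients follow by induction. For $s\ge0$ we have $b_{r-1}\le b_r$, so $b_r(s)\le\prod_{l<r}(1+l(l-1)s)\le e^{r^3s/3}$.

(c) The first bound follows from \eqref{eq:Mrec} by induction. Next, $F_{y+1}-F_{y-1}=\frac{4x}{1-x^2}F_y=\frac2y\,xF_y'$, so $M_r(y+1)-M_r(y-1)=\frac{2r}{y}M_r(y)$. By (b), $M_r$ is convex on $[0,\infty)$. So $M_r(y+1)-M_r(y)$ is at least half of this difference.
\end{proof}

\subsection{Main idea: an exact expansion}

Since $|\cC_\lambda|=n!/(h!\prod_{i\ge2}i^{n_i}n_i!)$, the definition \eqref{eq:R} says that
\begin{equation}\label{eq:PR}
\frac{P_\lambda(a)}{|\cC_\lambda|}=R_\lambda(a)\,\frac{P_*(a)}{|\cD_{n,h}|},\qquad\text{where } P_*(a)=(2a)^mM_h(a).
\end{equation}
If $R_\lambda$ were identically $1$, then \eqref{eq:DFH} and \eqref{eq:gf} would show that $p(\pi)$ and $Y_n$ have the same law. In \cite{FKL}, all factors of $P_\lambda$ are estimated for real $t$. We instead keep the fixed point factor $M_h(a)$ intact and expand $R_\lambda$ in powers of $(2a)^{-2}$. Each such power shortens the model by two letters and takes one finite difference of its law. The result is close in spirit to Stanley's umbral formulas for alternating permutations \cite{Sta}.

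\begin{lemma}\label{lem:expansion}
We have $R_\lambda(a)=\sum_{0\le j<m/2}c_j(2a)^{-2j}$, where
\begin{equation}\label{eq:cj}
c_0=1,\qquad c_1=-n_3,\qquad |c_j|\le e^2m^{3j/2}.
\end{equation}
Moreover,
\begin{equation}\label{eq:expansion}
\E u^{p(\pi)+1}=\frac{h!}{n!}\sum_{0\le j<m/2}c_j(1-u)^jW_{n-2j}(u)
=\sum_{0\le j<m/2}\frac{c_j}{(n)_{2j}}(1-u)^j\,\E u^{Y_{n-2j}+1}.
\end{equation}
\end{lemma}

\begin{proof}
Put $x=(2a)^{-2}$. By Lemma \ref{lem:basic}(b), the factor of \eqref{eq:R} indexed by an $i$ with $n_i\ge1$ is
\begin{equation}\label{eq:ifactor}
\sum_{0\le l<n_i/2}b_{n_i,l}\,(i^2x^i)^l\,g_i(x)^{n_i-2l}.
\end{equation}
This is a polynomial in $x$ with constant term $1$ and degree less than $in_i/2$. It has a linear term only for $i=3$, where $g_3(x)=1-x$. This gives the range of $j$ and the values of $c_0$ and $c_1$.

For $0\le x\le\frac12$, replacing the coefficients of $g_i$ by their absolute values gives at most $(1-x)^{-1}\le e^{2x}$. Hence
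\begin{equation}\label{eq:majorant}
\sum_j|c_j|x^j\le\exp\Bigl\{\sum_{i\ge2}\bigl(2n_ix+\tfrac13n_i^3i^2x^i\bigr)\Bigr\}\le\exp\{mx+m^3x^2\}.
\end{equation}
The choice $x=m^{-3/2}$ proves \eqref{eq:cj}. Finally, insert \eqref{eq:PR} into \eqref{eq:DFH}, write $w^{n+1}=(1-u)^jw^{n-2j+1}$, and apply \eqref{eq:gf} with $N=n-2j\ge h+1$. This gives \eqref{eq:expansion}.
\end{proof}

\begin{remark}\label{rem:threshold}
By \eqref{eq:majorant}, $R_\lambda(k+1)\to1$ whenever $k/m^{3/4}\to\infty$. For fixed point free involutions, $R_\lambda(a)=b_{n/2}(a^{-4}/4)\ge1+(n/2)_3/(12a^4)$. This stays away from $1$ when $n\to\infty$ and $a=O(n^{3/4})$.
\end{remark}

The expansion is effective only when $k$ is not too small. To prove Theorem \ref{thm:tech}(a), we therefore treat the \emph{small range} $k+1\le m^{11/12}$ and the \emph{large range} $k+1>m^{11/12}$ separately. The analogous split in \cite{FKL} is made in the summation variable $a$.

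\subsection{Estimation of the small range}

Here $P_\lambda$ and $P_*$ grow so quickly that a single value of each determines the number of permutations with $k$ peaks.

\begin{lemma}\label{lem:growth}
If $m$ exceeds an absolute constant and $a$ is an integer with $2\le a\le m^{11/12}$, then $P(a)\ge mn\,P(a-1)$ for both $P=P_\lambda$ and $P=P_*$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:basic}(c), $M_h(a)/M_h(a-1)\ge1+h/m=n/m$. It remains to gain a factor $m^2$ from the moved points. For $P_*$ this is clear, since $(\frac a{a-1})^m\ge e^{m/a}\ge m^2$.

For $P_\lambda$, write $F_i=f_{a-1,i}$, $F_i'=f_{a,i}$ and $\Pi_i=M_{n_i}(F_i')/M_{n_i}(F_i)$. We must show that $\prod_{i\ge2}\Pi_i\ge m^2$. Lemma \ref{lem:basic}(c) gives
\begin{equation}\label{eq:Pi}
\Pi_i\ge\prod_{y=F_i}^{F_i'-1}\Bigl(1+\frac{n_i}{y}\Bigr)=\prod_{l=0}^{n_i-1}\frac{F_i'+l}{F_i+l}\ge 1 .
\end{equation}
For $l<F_i$, Lemma \ref{lem:basic}(a) gives
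\[
\frac{F_i'+l}{F_i+l}\ge\frac{F_i'+F_i}{2F_i}\ge\sqrt{F_i'/F_i}\ge e^{i/(2a)} .
\]
So $\prod_{i\ge2}\Pi_i\ge e^{S/(2a)}$, where $S=\sum_{i\ge2}i\min\{n_i,F_i\}$. We are done if $S\ge4a\log m$.

Suppose instead that $S<4a\log m$, which is at most $m/2$ for large $m$. Let $J=\{i\ge2:n_i>F_i\}$. Then
\[
\sum_{i\in J}in_i\ge m-S\ge m/2,\qquad \sum_{i\in J}iF_i\le S .
\]
In particular $J$ is nonempty. Any $i\in J$ gives $a^2/4\le(a-1)^2\le F_i\le S<4a\log m$. Thus $a<16\log m$ and $S<64\log^2m$. Some $i\in J$ therefore has $n_i/F_i\ge m/(128\log^2m)$. By Lemma \ref{lem:basic}(a), $F_i'-F_i\ge a^i-(a-1)^i\ge3$, so the first product in \eqref{eq:Pi} has at least three factors. Hence $\Pi_i\ge(n_i/(3F_i))^3\ge m^2$ for large $m$.
\end{proof}

\begin{lemma}\label{lem:small}
Theorem \ref{thm:tech}(a) holds when $m$ exceeds an absolute constant and $k+1\le m^{11/12}$.
\end{lemma}

\begin{proof}
Let $A(l)$ count the permutations with $l$ peaks in $\cC_\lambda$ or in $\cD_{n,h}$, and let $P$ be $P_\lambda$ or $P_*$ accordingly. Put $\tilde A(l)=2\cdot4^lA(l)$. Equations \eqref{eq:DFH} and \eqref{eq:gf} can be rewritten as
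\[
\sum_{a\ge1}P(a)t^a=\sum_{0\le l\le(n-1)/2}\tilde A(l)\,t^{l+1}\,\frac{(1+t)^{n-1-2l}}{(1-t)^{n+1}} .
\]
The last fraction has constant term $1$, and its coefficient of $t^s$ lies between $0$ and $M_s(n+1)\le(2n+2)^s$. So $\tilde A(l)\le P(l+1)$ for every $l$. Comparing coefficients of $t^{k+1}$ and using Lemma \ref{lem:growth}, we get
\[
0\le P(k+1)-\tilde A(k)\le\sum_{s=1}^k(2n+2)^sP(k+1-s)\le P(k+1)\sum_{s\ge1}\Bigl(\frac4m\Bigr)^s .
\]
Thus $\tilde A(k)=P(k+1)(1+O(1/m))$ in both cases. Divide the two estimates and use \eqref{eq:PR}.
\end{proof}

\subsection{Estimation of the large range}

If $B_n(k)=0$, then \eqref{eq:expansion} and Lemma \ref{lem:diff} show that $\Prob(p(\pi)=k)=0$, and there is nothing to prove. If $B_n(k)>0$, they give
\begin{equation}\label{eq:ratio}
\frac{\Prob(p(\pi)=k)}{\Prob(Y_n=k)}=\sum_jc_jD_j,\qquad
D_j=\frac{[u^{k+1}](1-u)^jW_{n-2j}(u)}{B_n(k)},\qquad |D_j|\le\Bigl(\frac{45}{(k+1)^2}\Bigr)^j .
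\end{equation}

\begin{lemma}\label{lem:large}
Theorem \ref{thm:tech}(a) holds when $m$ exceeds an absolute constant and $k+1>m^{11/12}$.
\end{lemma}

\begin{proof}
Assume $B_n(k)>0$. By \eqref{eq:cj}, $R_\lambda(k+1)=1+O(m^{-1/3})$. So it suffices to prove that
\[
\sum_{j\ge1}|c_j\Delta_j|=O(1/m),\qquad\text{where }\Delta_j=D_j-(2k+2)^{-2j}.
\]
We have $|\Delta_j|\le46^j(k+1)^{-2j}$. Hence the terms with $j\ge3$ contribute at most
\[
e^2\sum_{j\ge3}(46m^{-1/3})^j=O(1/m).
\]
Since $|c_1|\le m$ and $|c_2|\le e^2m^3$, it remains to show that $\Delta_j=O(m^{-2j})$ for $j=1,2$.

If $k\ge m/12$, this follows from the bound just stated. Let $k<m/12$. For $n-4\le N\le n$ we have $N-h\ge m/2\ge6k$. So Lemma \ref{lem:tail} with $K=k$ gives
\[
q_N(l)\le\delta:=5e^{-m/(8k)}=O(k^4/m^4)\qquad(0\le l\le k).
\]
As $N+1-2l\ge2l+2$, we also have $B_N(l-1)\le\delta B_N(l)$ for these $l$. It follows that the numerator of $D_j$ is $B_{n-2j}(k)(1+O(\delta))$. By \eqref{eq:q}, the denominator lies between $(2k+2)^{2j}B_{n-2j}(k)$ and $(1+\delta)^{2j}$ times this quantity. Therefore $\Delta_j=O(\delta k^{-2j})=O(k^{4-2j}/m^4)=O(m^{-2j})$.
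\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tech}(a)]
For large $m$, combine Lemmas \ref{lem:small} and \ref{lem:large}. For bounded $m$, the ratio in \eqref{eq:ratio} is bounded. Also $k\le m$ by \eqref{eq:support}, so $R_\lambda(k+1)$ takes only finitely many values, all positive. The claim follows by enlarging the constant.
\end{proof}

\subsection{Estimation of the total variation distance}

\begin{proof}[Proof of Theorem \ref{thm:tech}(b)]
We may assume that $n$ is large. Let $\|\cdot\|$ denote the sum of the absolute values of the coefficients of a polynomial in $u$. By unimodality and Lemma \ref{lem:moments}, for $2j<m$,
\begin{equation}\label{eq:l1}
\bigl\|(1-u)\E u^{Y_{n-2j}}\bigr\|=2\max_k\Prob(Y_{n-2j}=k)\asymp\min\Bigl\{1,\frac{\sqrt{n-2j}}{m-2j}\Bigr\}\le(2j+1)\eps .
\end{equation}
The last step uses $m\le(2j+1)(m-2j)$. Each further factor $1-u$ at most doubles the norm. So for $j\ge1$, the $j$th term of \eqref{eq:expansion} has norm
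\begin{equation}\label{eq:term}
O\bigl(\eps\,j\,|c_j|\,(2e^2/n^2)^j\bigr).
\end{equation}
By \eqref{eq:cj}, this is $O(\eps m/n^2)$ for $j=1$, and the sum over $j\ge2$ is $O(\eps m^3/n^4)$. The term $j=0$ is the law of $Y_n$. Hence $\dtv(p(\pi),Y_n)=O(\eps m/n^2)$, as claimed.
\end{proof}

\begin{remark}\label{rem:sharp}
No law depending only on $n$ and $m$ can improve on the order in (b). Let $m\ge6$ be a multiple of $3$, and compare the cycle types $1^h3^{m/3}$ and $1^hm^1$. By \eqref{eq:ifactor}, the first has $c_1=-m/3$, the second has $c_1=0$, and both have $|c_2|\le m^2$. By \eqref{eq:term}, the terms $j\ge2$ have total norm
\[
O\bigl(\eps(m^2/n^4+m^{9/2}/n^6)\bigr)=O(\eps m/n^{5/2}).
\]
By \eqref{eq:l1}, the terms $j=1$ differ in norm by an amount of order $\eps m/n^2$. So for large $n$, the two peak distributions are at total variation distance $\asymp\min\{m/n^2,n^{-3/2}\}$.

The error in (a) cannot be replaced by $o(1/m)$. For $\lambda=3^{n/3}$ and $n/4\le k\le n/2$, we have $R_\lambda(k+1)=1-\frac{n}{3(2k+2)^2}+O(n^{-3/2})$. This range contains $Y_n$ with probability tending to $1$. An error $o(1/m)$ would thus make $\dtv(p(\pi),Y_n)$ at least of order $1/n$, contradicting (b).
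\end{remark}

\subsection{Establishing the limit theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:factor}, $\sigma\asymp m/\sqrt n$. If $m/\sqrt n$ is at most a large constant, the upper bounds in (a) and (b) are trivial. Otherwise, apply \eqref{eq:BE} to $Y_n$. By Lemma \ref{lem:moments}, its mean and variance are $\nu+O(1)$ and $\sigma^2+O(1)$. Replacing them by $\nu$ and $\sigma^2$ changes the normal distribution function by $O(1/\sigma)$ and the normal density by $O(1/\sigma^2)$. Replacing $Y_n$ by $p(\pi)$ changes every probability by $O(n^{-3/2})=O(1/\sigma^2)$, by Theorem \ref{thm:tech}(b). This proves (b) and the upper bound in (a).

For large $n$, Lemma \ref{lem:moments} and the bound $\dtv(p(\pi),Y_n)=O(\eps/n)$ show that $p(\pi)$ has an atom of size $\asymp\eps$. For bounded $n$ this is trivially true. The Kolmogorov distance from any affine image of $p(\pi)$ to any continuous law is at least half of this atom. This gives the lower bound in (a). Since convergence to a continuous distribution function is uniform, it also gives the criterion for asymptotic normality.

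For (c), Lemma \ref{lem:gf} shows that $Z=m-Y_n$ is a sum of independent Bernoulli variables. By Lemma \ref{lem:moments} and \eqref{eq:factor},
\[
\E Z=m-\nu+O(m/n),\qquad \E Z-\Var Z=O\Bigl(\frac mn+\frac{m^3}{n^2}\Bigr)=O\Bigl(\frac mn\,(1+\E Z)\Bigr).
\]
So \eqref{eq:BH} gives $\dtv(Z,\Po(\E Z))=O(m/n)$. The distance between two Poisson laws is at most the difference of their means, and (c) follows from Theorem \ref{thm:tech}(b). Finally, if $n\to\infty$ and $m^2/n\to\theta<\infty$, then $m/n\to0$ and $m-\nu\to\theta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ldp}]
Fix $s$ and put $u=e^s$. The Markov chain satisfies $0\le Y_n-Y_{n-2j}\le2j$, so $\E u^{Y_{n-2j}}\le e^{2j|s|}\E u^{Y_n}$. The polynomial identity \eqref{eq:expansion} and the bounds \eqref{eq:cj} then give
\[
\E u^{p(\pi)}=\bigl(1+O_s(n^{-1/2})\bigr)\E u^{Y_n}.
\]
We claim that $L_{n,h}(s):=\frac1n\log\E e^{sY_{n,h}}$ tends to $\Lambda_\beta(s)$.

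First let $\beta>0$. Since $T''=2TT'$, induction with \eqref{eq:rec} gives, for $h\ge1$,
\[
\frac{d^r}{dy^r}\bigl(T^{h-1}T'\bigr)=\sum_kB_{h+r}(k)\,T^{h+r-1-2k}(T')^{k+1}.
\]
At $y=0$ the right side is $W_{h+r}(u)$. Consequently
\[
\E u^{Y_n+1}=\frac{m+1}{h}\binom nm^{-1}[y^{m+1}]\,T(y)^h .
\]
The case $h=1$ shows that $T$ has positive Taylor coefficients. So its radius of convergence is $y_*$, and $yT'/T\to\infty$ as $y\uparrow y_*$. The saddle point estimate for large powers \cite[Theorem VIII.8]{FS} therefore applies, and gives
\[
\frac1n\log\,[y^{m+1}]T^h\longrightarrow\inf_{0<y<y_*}\{\beta\log T(y)-(1-\beta)\log y\}.
\]
Stirling's formula for $\binom nm$ now proves the claim.

Next let $\beta=0$. Sorting the letters $1,\dots,h$ of a uniform permutation gives a uniform element of $\cD_{n,h}$, and changes the number of peaks by at most $3h$. So $|L_{n,h}(s)-L_{n,0}(s)|\le3|s|h/n$ for all $h$. Comparing with $h=\lfloor\gamma n\rfloor$, we see that every limit point of our sequence is within $3|s|\gamma$ of $\Lambda_\gamma(s)$, for each $0<\gamma<1$. As $\gamma\downarrow0$, we have $\Lambda_\gamma(s)\to-\log y_*=\Lambda_0(s)$: use $T\ge1$ for the lower bound, and a fixed $y<y_*$ for the upper bound. This proves the claim.

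By Lemma \ref{lem:gf}, $0\le L_{n,h}''\le\frac14$. So $\Lambda_\beta$ is convex and $\Lambda_\beta(s)-s^2/8$ is concave, which makes $\Lambda_\beta$ differentiable on $\mathbb R$. The G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ} completes the proof.
\end{proof}

\end{document}
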